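\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hc}{\mathfrak{H}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Correlations in zero-free quantum Gibbs states\\ decay at the rate of the interaction}
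\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quantum spin systems on $\Z^d$ whose interaction decays like a summable power or, more generally, like a regular sub-exponential function. Suppose that the partition function after a product measurement has no zeros near the segment $[0,\beta]$. We show that truncated correlations at inverse temperature $\beta$, as well as the response to local perturbations, then decay at the rate of the interaction, with no loss in the exponent. For translation-invariant pair interactions we find the exact asymptotics. The results hold unconditionally, at every positive temperature, for spin-$\frac12$ XYZ ferromagnets in a non-zero longitudinal field.
\end{abstract}

\section{Introduction}

Let $\Lambda\subset\Z^d$ be finite, and let $H=\sum_{X\subset\Lambda,\,|X|\le k}\Phi_X$ be a Hamiltonian on $(\C^q)^{\otimes\Lambda}$, where $\Phi_X$ is self-adjoint and acts on the sites of $X$. The interaction is said to decay at the rate $w$ if
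\begin{equation}\label{eq:int}
\sum_{X\ni x,y}\|\Phi_X\|\le g\,w(|x-y|),\qquad x,y\in\Lambda,
\end{equation}
the case $x=y$ included. The main example is $w(t)=(1+t)^{-\alpha}$ with $\alpha>d$. For $z\in\C$ and a fixed $\beta>0$, put
\[
\omega_z(A)=\omega^H_z(A):=\frac{\tr(e^{-zH}A)}{\tr e^{-zH}},\qquad
\langle A;B\rangle:=\omega_\beta(AB)-\omega_\beta(A)\,\omega_\beta(B).
\]
If the supports of local observables $A,B$ are at distance $r$, then the best general estimate one can hope for is
\begin{equation}\label{eq:clust}
|\langle A;B\rangle|\le C\|A\|\,\|B\|\,w(r),
\end{equation}
with $C$ independent of $\Lambda$, since the term of first order in $\beta$ may already be of this size.

For small $\beta$, estimates of this kind were obtained in \cite{Gro} for classical systems, and \eqref{eq:clust} was proved for quantum systems with $\alpha>d$ by Kim, Kuwahara and Saito \cite{KKS}. For chains with $\alpha>2$, the rate $r^{2-\alpha}$ was obtained at all temperatures in \cite{KK}; see \cite{Ch1,Ch2} for further results in dimension one. The bound \eqref{eq:clust} is expected to persist in non-critical phases in every dimension \cite{KKS}. Outside the high-temperature regime it has served as a hypothesis, for the thermal area law in \cite{KKS} and for the stability of Gibbs states in \cite{MSAC}. For $d<\alpha\le2d$, the stability results of \cite{MSAC} require small $\beta$ even when \eqref{eq:clust} is assumed.

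Since the work of Lee and Yang, a standard way to express non-criticality is the absence of complex zeros of partition functions. For classical short-range systems it implies exponential decay of correlations \cite{PL,DS,Reg}; see also \cite{DSI} for infinite-range interactions. The quantum problem was taken up for finite-range interactions by Harrow, Mehraban and Soleimanifar \cite{HMS}, who used a condition of analyticity after measurement; see also \cite{PZC}. We use a condition of the same type. Set $D_\delta:=\{z\in\C:\dist(z,[0,\beta])<\delta\}$, and suppose that
\begin{equation}\label{eq:Z}
\tr\Bigl(e^{-zH}\bigotimes_{x\in\Lambda}Q_x\Bigr)\neq0
\quad\text{for all $z\in D_\delta$ and all positive definite $Q_x$.}
\end{equation}
The usual argument carries a high-temperature bound through the zero-free region by the maximum principle. It replaces $w$ by $w^\theta$, where $\theta\in(0,1)$ becomes arbitrarily small as $\beta/\delta$ grows. An exponential survives this loss, whereas a power does not even remain summable.

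We show that there is in fact no loss. The admissible rates are the \emph{regular} functions of Definition~\ref{def:reg}. Up to constant factors, they include $(1+t)^{-\alpha}$ for every $\alpha>d$ and $e^{-ct^a}$ for every $a\in(0,1)$. Proposition~\ref{prop:ZA} and Corollary~\ref{cor:main} below give the following result.

\begin{mainthm}\label{thm:1}
Let $w$ be regular, and let \eqref{eq:int} and \eqref{eq:Z} hold. Let $A,B$ be supported on sets of at most $n$ sites, at distance $r$ from each other. Then \eqref{eq:clust} holds and, for self-adjoint $A$,
\begin{equation}\label{eq:lppl}
\bigl|\omega^{H+A}_\beta(B)-\omega^H_\beta(B)\bigr|\le Ce^{C\|A\|}\|A\|\,\|B\|\,w(r).
\end{equation}
The constant $C$ depends only on $d,q,k,g,w,\beta,\delta$ and $n$.
\end{mainthm}

The assumption concerns a single Hamiltonian in a single volume, and neither translation invariance nor smoothness of the couplings is required. For translation-invariant systems one can also identify the leading term. Let $\Psi$ and finitely many $U^i$ be self-adjoint $q\times q$ matrices, and consider, on the cubes $\Lambda$ centred at the origin,
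\begin{equation}\label{eq:TI}
H_\Lambda=\sum_{x\in\Lambda}\Psi_x+\frac12\sum_{x\ne y\in\Lambda}\sum_{i,j}J_{ij}(y-x)\,U^i_xU^j_y .
\end{equation}
Here $J_{ij}(x)=J_{ji}(-x)$ are real and, for each $u\in\Z^d$,
\begin{equation}\label{eq:LT}
J_{ij}(x)=O\bigl(w(|x|)\bigr),\qquad J_{ij}(x+u)-J_{ij}(x)=o\bigl(w(|x|)\bigr),\qquad |x|\to\infty.
\end{equation}
The next statement is a consequence of Theorem~\ref{thm:asym}.

\begin{mainthm}\label{thm:2}
Let $w$ be regular, let \eqref{eq:LT} hold, and let all $H_\Lambda$ satisfy \eqref{eq:Z} with the same $\delta$. Then the Gibbs states converge as $\Lambda\uparrow\Z^d$, and in the limit, for one-site observables $A,B$,
\begin{equation}\label{eq:asym}
\langle A_0;B_x\rangle=-\beta\sum_{i,j}J_{ij}(x)\int_0^1\chi^i_A(s)\chi^j_B(s)\,ds+o\bigl(w(|x|)\bigr),\qquad |x|\to\infty,
\end{equation}
where $\chi^i_A(s):=\lim_{\Lambda}\sum_{u\in\Lambda}\langle A_0;e^{-s\beta H_\Lambda}U^i_ue^{s\beta H_\Lambda}\rangle$.
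\end{mainthm}

This is a quantum counterpart of the asymptotics known for subcritical long-range Ising and Potts models, see \cite{Aou} and the references there.

For ferromagnets no assumption on zeros is needed. Let $S^1,S^2,S^3$ be the spin-$\frac12$ matrices, and let
\begin{equation}\label{eq:XYZ}
H=-\sum_{\{x,y\}}\sum_{i=1}^3J^i_{xy}S^i_xS^i_y-\sum_x\sum_{i=1}^3h^i_xS^i_x,
\qquad |J^1_{xy}|,\,|J^2_{xy}|\le J^3_{xy},\quad h^3_x\ge h>0,
\end{equation}
with real coefficients. This class contains the Heisenberg, XY and transverse-field Ising ferromagnets in a longitudinal field, and it satisfies the Lee--Yang theorem \cite{Asa,SF}. For clustering in short-range ferromagnets in a field see \cite{BU,FR}, and for spectral gaps see \cite{RT}.

\begin{mainthm}\label{thm:3}
For the Hamiltonians \eqref{eq:XYZ}, Theorems~\ref{thm:1} and~\ref{thm:2} hold for every $\beta>0$ without the assumption \eqref{eq:Z}, with constants depending on $h$ instead of $\delta$. In particular, for the Heisenberg model with couplings $J^i_{xy}=J(x-y)\ge0$, where $J(x)\sim c|x|^{-\alpha}$, $c>0$, $\alpha>d$, and with the field $(0,0,h)$, one has
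\begin{equation}\label{eq:heis}
\lim_{|x|\to\infty}\frac{\langle S^1_0;S^1_x\rangle}{J(x)}=\frac{\beta\,\mathsf m^2}{4\sinh^2(\beta h/2)}>0,
\qquad
\lim_{|x|\to\infty}\frac{\langle S^3_0;S^3_x\rangle}{J(x)}=\beta\chi^2,
\end{equation}
where $\mathsf m=\omega_\beta(S^3_0)$ and $\chi=\sum_u\langle S^3_0;S^3_u\rangle$ are taken in infinite volume.
\end{mainthm}

Thus the rate in Theorem~\ref{thm:1} is attained for every $\beta$ and every $\alpha>d$. We do not treat ordered phases, and we do not estimate the growth of $C$ with $n$.

The proof has two main steps. First, \eqref{eq:Z} concerns observables at equal times, while quantum perturbation theory involves many imaginary times. We pass from the former to the latter by the cross theorem for separately holomorphic functions. Second, we remove the long bonds from $H$ and restore them again, both by Taylor polynomials of high order. The error is so small at high temperature that it can afford the power $\theta$. The main term is explicit, and it is governed by one long bond, as in the principle of a single big jump for sub-exponential distributions.

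Section~\ref{sec:ht} introduces regular functions and collects the high-temperature estimates. Section~\ref{sec:zf} deals with imaginary-time correlations in the zero-free region. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:main}, under a condition weaker than \eqref{eq:Z}. In the Appendix we verify this condition for ferromagnets and prove Theorem~\ref{thm:3}.

\section{Regular functions and cumulants at high temperature}\label{sec:ht}

\begin{defn}\label{def:reg}
A function $w=e^{-\phi}$ is said to be \emph{regular} if $\phi:[0,\infty)\to(0,\infty)$ is non-decreasing and there exists $\ga\in(0,1)$ such that $t^{-\ga}\phi(t)$ is non-increasing on $(0,\infty)$ and $\sum_{x\in\Z^d}w(|x|)^{1-\ga}<\infty$.
\end{defn}

\begin{rem}
A constant factor in $w$ can be absorbed in $g$. For large $c_0$, the inequality $t\phi'(t)\le\ga\phi(t)$ and the summability condition hold in each of the following cases, where $c>0$:
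\begin{itemize}
\item $\phi(t)=c_0+\alpha\log(1+t)$ with $\alpha>d$ and $\ga<1-d/\alpha$;
\item $\phi(t)=c_0+c\log^a(1+t)$ with $a>1$ and any $\ga\in(0,1)$;
\item $\phi(t)=c_0+ct^a$ with $a\in(0,1)$ and $\ga=a$.
\end{itemize}
\end{rem}

From now on $w$ is regular and \eqref{eq:int} holds. We set $\ga_0:=\ga/2$ and $\alpha_0:=d/(1-\ga)>d$.

\begin{lem}\label{lem:w}
One has $w(t)\le C(1+t)^{-\alpha_0}$ and
\begin{equation}\label{eq:sub}
\phi(t+s)\le\phi(t)+\ga\phi(s),\qquad 0\le s\le t.
\end{equation}
If $\eps\in(0,1)$, $t\ge0$, $r\le t+\sum_js_j$ and $0\le s_j\le\eps r$ for all $j$, then
\begin{equation}\label{eq:short}
\phi(r)\le\phi(t)+\eps^{1-\ga}\sum_j\phi(s_j).
\end{equation}
Moreover, there exists $g_1=g_1(d,g,w)$ such that, for all $x\in\Lambda$ and $t\ge1$,
\begin{equation}\label{eq:g1}
\sum_{X\ni x}\|\Phi_X\|e^{\ga_0\phi(\diam X)}\le g_1,\qquad
\sum_{X\ni x,\ \diam X>t}\|\Phi_X\|\le g_1t^{d-\alpha_0}.
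\end{equation}
\end{lem}
\begin{proof}
By monotonicity, $w(t)^{1-\ga}\,\#\{x:|x|\le t\}$ is bounded, which is the first claim. Next, $\phi(t)/t$ is non-increasing, and hence, for $0<s\le t$,
\[
\phi(t+s)\le(1+s/t)^\ga\phi(t)\le\phi(t)+\ga s\phi(t)/t\le\phi(t)+\ga\phi(s).
\]
In \eqref{eq:short} we may assume $t<r$. Then $\phi(r)-\phi(t)\le(r-t)\phi(r)/r\le\sum_js_j\phi(r)/r$, and $s_j\phi(r)/r\le(s_j/r)^{1-\ga}\phi(s_j)$. Finally, each $X\ni x$ contains a point $y$ with $\diam X\le2|x-y|$, so that $\ga_0\phi(\diam X)\le\ga\phi(|x-y|)$. Summing \eqref{eq:int} over $y$ gives \eqref{eq:g1}.
\end{proof}

In particular, $\phi$ is subadditive. We turn to imaginary-time correlations. The constant $M\ge1$ in the next definition will be that of Definition~\ref{def:A}.

\begin{defn}\label{def:ins}
An \emph{insertion} at a site $x$ is a finite sequence of pairs $(s,A)$, where $s\in[0,1]$ and $A$ acts on the site $x$, with $\|A\|\le1/(2M)$. Given insertions $a_1,\dots,a_n$, list all their pairs as $(s_1,A_1),\dots,(s_j,A_j)$ with $s_1\le\dots\le s_j$, keeping the original order in case of ties. For an operator $K$ with $\tr e^{-K}\ne0$, the \emph{moment} is
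\[
\mu^K(a_1,\dots,a_n):=\frac{\tr\bigl(e^{-s_1K}A_1e^{-(s_2-s_1)K}A_2\cdots A_je^{-(1-s_j)K}\bigr)}{\tr e^{-K}}.
\]
The \emph{cumulants} $\kappa^K=(\kappa^K_n)_{n\ge1}$ are defined by $\mu^K(a_1,\dots,a_n)=\sum_\pi\prod_{P\in\pi}\kappa^K_{|P|}\bigl((a_i)_{i\in P}\bigr)$, where $\pi$ runs over the partitions of $\{1,\dots,n\}$.
\end{defn}

For $F:\Lambda^n\to[0,\infty)$ we write
\[
\|F\|:=\max_{i\le n}\ \max_{x_i}\sum_{(x_j)_{j\ne i}}F(x_1,\dots,x_n).
\]
In expressions such as $e^{\psi}F$, the function $\psi$ is evaluated at $\diam\{x_1,\dots,x_n\}$.

We shall use the cluster expansion twice, in the following form. Let $\nu$ be a measure on a set of objects $o$, each having a non-empty support in $\Lambda$, of cardinality $|o|$ and diameter $\diam o$. A family of objects, or of sets, is connected if its intersection graph is connected. Put
\[
\bar\rho(Y):=\sum_{m\ge1}\frac1{m!}\,\nu^{\otimes m}\bigl\{(o_1,\dots,o_m)\text{ is connected and its supports have union }Y\bigr\}.
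\]

\begin{lem}[cf.~\cite{KP,Uel}]\label{lem:KP}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing and subadditive, with $\psi(0)=0$, and let
\begin{equation}\label{eq:KP}
\int_{o\ni x}e^{3|o|+\psi(\diam o)}\,\nu(do)\le1,\qquad x\in\Lambda.
\end{equation}
Let $|\rho(Y)|\le\bar\rho(Y)$, and let $\Xi$ be the sum of $\prod_Y\rho(Y)$ over all collections of disjoint non-empty subsets of $\Lambda$. Then $\Xi\ne0$ and $\log\Xi=\sum_\Gamma\varphi(\Gamma)\prod_{Y\in\Gamma}\rho(Y)$. Here $\Gamma$ runs over the connected finite sequences of sets, the Ursell coefficient $\varphi(\Gamma)$ depends only on the intersection graph, and
\begin{equation}\label{eq:KPbound}
\sum_{\Gamma\text{ covers }x}|\varphi(\Gamma)|\prod_{Y\in\Gamma}\bar\rho(Y)\,e^{|Y|+\psi(\diam Y)}\le1 .
\end{equation}
\end{lem}
\begin{proof}
By the Koteck\'y--Preiss theorem \cite{KP}, in the form of \cite[Theorem~1]{Uel}, all the assertions follow from
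\begin{equation}\label{eq:KPcrit}
\sum_{Y\ni x}\bar\rho(Y)\,e^{2|Y|+\psi(\diam Y)}\le1.
\end{equation}
Set $\tilde\nu(do):=e^{2|o|+\psi(\diam o)}\nu(do)$. Let $t_j(o)$ be the total $\tilde\nu$-weight of the trees of objects of depth at most $j$ with a given root $o$, in which neighbours intersect. Then $t_0=1$ and, by induction and \eqref{eq:KP}, $t_{j+1}(o)=\exp\int_{o'\cap o\ne\emptyset}t_j\,d\tilde\nu\le e^{|o|}$. A connected family covering $x$ has a spanning tree whose root contains $x$. Hence the left-hand side of \eqref{eq:KPcrit} is at most $\int_{o\ni x}e^{|o|}d\tilde\nu\le1$.
\end{proof}

We also record a consequence of Vieta's formula:
\begin{equation}\label{eq:vieta}
\text{if $c_0+c_1y+\dots+c_jy^j\ne0$ for $|y|<y_0$, then $|c_j|\le y_0^{-j}|c_0|$.}
\end{equation}

\begin{lem}\label{lem:HT}
Let $\psi$ be as in Lemma~\ref{lem:KP} and $\eps_0:=\frac12e^{-3k}$. Let $K=\sum_{|X|\le k}K_X$, where $K_X$ acts on $X$ and need not be self-adjoint, and suppose that
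\[
\|K_X\|\le v_X,\qquad \sum_{X\ni x}v_Xe^{\psi(\diam X)}\le\eps_0,\quad x\in\Lambda.
\]
Then $\tr e^{-K}\ne0$, and
\begin{equation}\label{eq:HTmom}
\Bigl|\tr\Bigl(e^{-K}\bigotimes_{x\in Y}A_x\Bigr)\Bigr|\le\eps_0^{-|Y|}\,|\tr e^{-K}|\quad\text{whenever }\|A_x\|\le1.
\end{equation}
Moreover, there are functions $F_n$ on $\Lambda^n$, depending only on $(v_X)$, such that $|\kappa^K_n(a_1,\dots,a_n)|\le F_n(x_1,\dots,x_n)$ for all insertions $a_i$ at $x_i$, and $\|e^\psi F_n\|\le n!\,(n/\eps_0)^n$.
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\Xi_I$ be the numerator of $\mu^K((a_i)_{i\in I})$ divided by $q^{|\Lambda|}$. Put $\Xi(u):=\sum_I\Xi_I\prod_{i\in I}u_i$, and suppose that $\sum_{i:x_i=x}|u_i|\le\eps_0$ for each $x$.

Expand the exponentials into the time-ordered series in the $K_X$. The normalized trace factorizes over disjoint supports and is bounded by the operator norm. Grouping the terms $K_X$ and the insertions into connected components, we obtain for $\Xi(u)$ the representation of Lemma~\ref{lem:KP}. The objects are the sets $X$, with masses $v_X$, and, to account for the insertions, the single sites, with masses $\eps_0$. Then \eqref{eq:KP} holds, and $\Xi(u)\ne0$. This argument only uses that the inserted operators have norm at most $1$. Hence $\tr(e^{-K}\bigotimes_{x\in Y}(1+yA_x))\ne0$ for $|y|\le\eps_0$, and \eqref{eq:vieta} gives \eqref{eq:HTmom}.

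Next, $\kappa_n^K=\partial_{u_1}\cdots\partial_{u_n}\log\Xi(0)$, and only those $\Gamma$ which cover all the $x_i$ contribute. By Cauchy's estimate on the polydisc $|u_i|\le\eps_0/n$, we may take
\[
F_n(x_1,\dots,x_n):=(n/\eps_0)^n\sum_{\Gamma\text{ covers }x_1,\dots,x_n}|\varphi(\Gamma)|\prod_{Y\in\Gamma}\bar\rho(Y).
\]
If $\Gamma$ covers $j$ sites, then it covers at most $j^{n-1}\le n!\,e^j$ tuples with one prescribed entry. For each of them, $\psi(\diam\{x_i\})\le\sum_{Y\in\Gamma}\psi(\diam Y)$. It remains to use \eqref{eq:KPbound}.
\end{proof}

\begin{rem}
Without insertions, the same proof applies to any product state in place of the normalized trace. Therefore \eqref{eq:Z} holds when $\beta$ and $\delta$ are small.
\end{rem}

\section{Imaginary-time correlations in the zero-free region}\label{sec:zf}

The condition \eqref{eq:Z} enters only through the following consequence.

\begin{defn}\label{def:A}
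For $\delta>0$ and $M\ge1$, let $\Hc(\delta,M)$ be the class of all Hamiltonians, on all finite $\Lambda$, which satisfy \eqref{eq:int} and are such that, for $z\in D_\delta$, one has $\tr e^{-zH}\ne0$ and
\begin{equation}\label{eq:A}
\Bigl|\omega_z\Bigl(\bigotimes_{x\in Y}A_x\Bigr)\Bigr|\le M^{|Y|}\qquad\text{for all $Y\subset\Lambda$ and $\|A_x\|\le1$.}
\end{equation}
\end{defn}

The next proof uses omitted values of ratios of partition functions, as in \cite{Reg}.

\begin{prop}\label{prop:ZA}
If \eqref{eq:Z} holds, then $H\in\Hc(\delta/2,M)$ with $M=M(\beta,\delta)$.
\end{prop}
\begin{proof}
Let $1\le Q_y\le3$ for all $y$, and write $Q_Y:=\bigotimes_{y\in Y}Q_y$. For $x\notin Y$, the function $f(z):=\omega_z(Q_xQ_Y)/\omega_z(Q_Y)$ is holomorphic on $D_\delta$. It omits $(-\infty,0]$, by \eqref{eq:Z} applied to $Q_x+t$ with $t\ge0$, and $f(0)\in[1,3]$. Thus $\sqrt f$ has positive real part, and the Schwarz--Pick lemma gives $|f|\le M_0(\beta,\delta)$ on $D_{\delta/2}$. Adding the sites one at a time, we get $|\omega_z(Q_Y)|\le M_0^{|Y|}$. Any $A$ with $\|A\|\le1$ equals $(\re A+2)+i(\im A+2)-2(1+i)\cdot1$, so that \eqref{eq:A} holds with $M=5M_0$.
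\end{proof}

Until the end of Section~\ref{sec:main} we assume that $H\in\Hc(\delta,M)$. Constants $C$ may depend on $d,q,k,g,w,\beta,\delta,M$, on the orders $n,m,N$ which appear below, and on the compact subsets of $\C$ under consideration. They never depend on $\Lambda$, on $H$, on the insertions, or on the lengths $\ell$ and $r$.

We need the following case of the cross theorem of Bernstein and Siciak.

\begin{lem}[see {\cite[Theorem~5.4.1]{JP}}]\label{lem:cross}
Let $G_1,G_2\subset\C$ be bounded convex domains, let $E_j\subset G_j$ be compact segments of positive length, and let $\mathbf X:=(E_1\times G_2)\cup(G_1\times E_2)$. There is a domain $\widehat{\mathbf X}$, with $\mathbf X\subset\widehat{\mathbf X}\subset G_1\times G_2$, which has the following property. Let $F:\mathbf X\to\C$ be such that $F(z,\cdot)$ is holomorphic on $G_2$ for $z\in E_1$, and $F(\cdot,u)$ is holomorphic on $G_1$ for $u\in E_2$. Then $F$ has a unique holomorphic extension to $\widehat{\mathbf X}$, and $\sup_{\widehat{\mathbf X}}|F|=\sup_{\mathbf X}|F|$.
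\end{lem}

Expanding in an orthogonal basis of unitary $q\times q$ matrices, one can write any operator $A$ supported on $Y$ as
\begin{equation}\label{eq:weyl}
A=\sum_{j=1}^{q^{2|Y|}}c_j\bigotimes_{x\in Y}U_{j,x},\qquad \|U_{j,x}\|=1,\qquad\sum_j|c_j|\le q^{|Y|}\|A\|.
\end{equation}

The point of the next statement is that $\delta'$ does not depend on the number of insertions.

\begin{prop}\label{prop:time}
There exists $\delta'\in(0,\delta)$, the same for all $H\in\Hc(\delta,M)$, such that $|\mu^{zH}(a_1,\dots,a_n)|\le1$ for all $z\in D_{\delta'}$, all $n$ and all insertions.
\end{prop}
\begin{proof}
Let $\|B\|_M$ be the infimum of $\sum_j|c_j|M^{|Y_j|}$ over all representations $B=\sum_jc_j\bigotimes_{x\in Y_j}A_{j,x}$ with $\|A_{j,x}\|\le1$. This norm is submultiplicative, $\|B\|\le\|B\|_M$, and $|\omega_z(B)|\le\|B\|_M$ on $D_\delta$.

By \eqref{eq:int} and \eqref{eq:weyl}, the commutator of $H$ with a product of contractions on $Y$ is a combination of such products, on at most $|Y|+k$ sites each, with coefficients of total modulus at most $2gq^k|Y|$. Hence, for a one-site operator $A$,
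\[
\|\mathrm{ad}_H^j(A)\|_M\le M\|A\|\,j!\,\bigl(2kg(qM)^k\bigr)^j.
\]
Fix a positive $\eps<\min\{\delta,(4kg(qM)^k)^{-1}\}$, and put $A(u):=e^{-uH}Ae^{uH}$. Then
\begin{equation}\label{eq:small}
\|A(u)\|_M\le2M\|A\|,\qquad|u|\le\eps.
\end{equation}

With the notation of Definition~\ref{def:ins}, consider the function
\[
F(z,u):=\omega_z\bigl(A_1(s_1u)\cdots A_j(s_ju)\bigr),
\]
which is holomorphic on $D_\delta\times\C$. The moment in question is $F(z,z)$. By \eqref{eq:small}, $|F|\le1$ for $z\in D_\delta$ and $|u|\le\eps$.

We claim that $|F|\le1$ also for real $z>0$ and $-\eps\le\re u\le z+\eps$. Write $u=u'+u''$ with $0\le\re u'\le z$ and $|u''|\le\eps$, and set $B_i:=A_i(s_iu'')$, so that $\|B_i\|\le1$. Then
\[
F(z,u)\tr e^{-zH}=\tr\bigl(e^{-s_1u'H}B_1e^{-(s_2-s_1)u'H}\cdots B_je^{-(z-s_ju')H}\bigr).
\]
The coefficients of $-H$ in the exponents have non-negative real parts with sum $z$. The claim therefore follows from H\"older's inequality for Schatten norms.

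For $b\in[\eps/2,\beta]$, apply Lemma~\ref{lem:cross} with
\begin{gather*}
G_1=\{|z-b|<\eps/2\},\qquad E_1=[b-\eps/4,b+\eps/4],\\
G_2=\{-\eps<\re u<b+\eps/2,\ |\im u|<\eps\},\qquad E_2=[0,\eps/2].
\end{gather*}
We get $|F|\le1$ on a neighbourhood of $(b,b)$ which depends only on $b$ and $\eps$. Since also $|F(z,z)|\le1$ for $|z|\le\eps$, the statement follows by compactness.
\end{proof}

We write $D:=D_{\delta'}$ and $\kappa:=\kappa^{zH}$. By Proposition~\ref{prop:time},
\begin{equation}\label{eq:bdd}
|\kappa_n|\le C\quad\text{on }D.
\end{equation}
Fix a positive $z_0<\min\{\delta'/2,\eps_0/(4g_1)\}$ and let $E_0:=\{|z|\le z_0\}$.

Let $f_n$ be a function of $z$ and of $n$ insertions. We denote by $\bar f^E_n(x_1,\dots,x_n)$ the supremum of $|f_n|$ over $z\in E$ and over all insertions at the sites $x_1,\dots,x_n$. We omit $E$ when it is clear.

We use the two-constants theorem in the following form. If $U\supset E_0$ is a domain and $E\subset U$ is compact, then there exist $\theta\in(0,1)$ and a compact $E'\subset U$ such that every holomorphic function $f$ on $U$ satisfies
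\begin{equation}\label{eq:two}
\sup_E|f|\le\Bigl(\sup_{E_0}|f|\Bigr)^\theta\Bigl(\sup_{E'}|f|\Bigr)^{1-\theta}.
\end{equation}
It yields the bound with a loss which was mentioned in the Introduction, cf.~\cite{PL,DSI}.

\begin{cor}\label{cor:loss}
There exists $\theta_0>0$ such that $\bar\kappa_n^{\{\beta\}}\le Ce^{-\theta_0\phi}$ for each $n$.
\end{cor}
\begin{proof}
By \eqref{eq:g1} and Lemma~\ref{lem:HT} with $\psi=\ga_0\phi\1_{(0,\infty)}$, one has $\bar\kappa^{E_0}_n\le Ce^{-\ga_0\phi}$. Now apply \eqref{eq:bdd} and \eqref{eq:two} with $U=D$.
\end{proof}

\section{Decay at the rate of the interaction}\label{sec:main}

\subsection{Removing and restoring long bonds}

Let $\ell\ge1$. By \eqref{eq:weyl},
\[
V:=\sum_{\diam X>\ell}\Phi_X=\sum_bc_b\bigotimes_{x\in X_b}U_{b,x},\qquad \|U_{b,x}\|=\frac1{2M},\qquad|c_b|\le C\|\Phi_{X_b}\|,
\]
with at most $q^{2k}$ indices $b$ for each $X$. We call these indices \emph{bonds}. A bond $b$ and a time $s$ determine $|X_b|$ insertions $(s,U_{b,x})$, which we call its \emph{legs}.

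Take insertions $a_1,\dots,a_n$, and bonds $b_1,\dots,b_m$ at times $s_1,\dots,s_m$. Let $\pi$ be a partition of the collection formed by the $a_i$ and all the legs. Consider the multigraph whose nodes are the $m$ bonds and the blocks of $\pi$, and in which each leg is an edge joining its bond to its block. We call $\pi$ \emph{connected} if this multigraph is connected. For a family $f=(f_n)_{n\ge1}$, define
\begin{equation}\label{eq:T}
(\T_mf)_n(a_1,\dots,a_n):=\frac{(-z)^m}{m!}\sum_{b_1,\dots,b_m}c_{b_1}\cdots c_{b_m}\int_{[0,1]^m}\sum_{\pi\text{ connected}}\ \prod_{P\in\pi}f_{|P|}(P)\,ds.
\end{equation}
In particular, $\T_0f=f$.

Let $\kappa^{(t)}$ denote the cumulants of $K=z(H-V+tV)$, so that $\kappa^{(1)}=\kappa$. Wherever $\tr e^{-K}\ne0$,
\begin{equation}\label{eq:der}
\frac1{m!}\,\partial_t^m\kappa^{(t)}=\T_m\kappa^{(t)}.
\end{equation}
Indeed, by Duhamel's formula, $\partial_t^m\kappa^{(t)}_n$ is $(-z)^m$ times the integral over $s\in[0,1]^m$ of the joint cumulant of $a_1,\dots,a_n$ and of $m$ copies of $V$ placed at the times $s_i$. The formula of Leonov and Shiryaev \cite{LS} for cumulants of products turns this into \eqref{eq:T}. That formula is an identity on the lattice of partitions, so it applies to our moments.

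\begin{lem}\label{lem:graph}
Let $z$ range over a compact set, and let $p\in(0,1]$ and $\eta\ge0$. Then
\[
\bigl\|e^{\eta\phi}\,(\overline{\T_mf})_n^{\,p}\bigr\|\le Cv^m\max_\pi\prod_{P\in\pi}\bigl\|e^{\eta\phi}\bar f_{|P|}^{\,p}\bigr\|,
\qquad v:=\max_x\sum_{b:\,X_b\ni x}|c_b|^pe^{\eta\phi(\diam X_b)},
\]
where the partitions $\pi$ have at most $n+km$ elements in total. The same product bound holds if different blocks carry different families, or if different bonds are summed over different sets.
\end{lem}
\begin{proof}
Use $(\sum_jt_j)^p\le\sum_jt_j^p$, and fix $\pi$ and the number of legs of each bond. Since $\pi$ is connected and $\phi$ is subadditive, the weight $e^{\eta\phi}$ is at most the product of the corresponding weights of all nodes.

Give each block its own site variables. We then have to sum over the bonds and over these variables, with one $x_i$ fixed, under the constraints that each leg has the same site in its bond and in its block. Choose a spanning tree, rooted at the block of $a_i$, and drop the constraints for the legs outside this tree. This only increases the sum. Now sum over the nodes, starting from the leaves. At each step one site of the node is fixed, so a bond contributes at most $v$ and a block at most its norm.
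\end{proof}

For an integer $N\ge1$, let $\1_{N\ell}$ be the indicator that the sites of the insertions have diameter at most $N\ell$. Set
\begin{equation}\label{eq:hat}
f:=\1_{N\ell}\sum_{m=0}^N(-1)^m\T_m\kappa,\qquad\qquad\hat\kappa:=\sum_{m=0}^N\T_mf .
\end{equation}
The family $f$ is a substitute for the cumulants of $H-V$, about which we have assumed nothing. Both $f$ and $\hat\kappa$ are built from $\kappa$ alone, and hence are holomorphic on $D$.

\begin{defn}
An open set $U\subset D$ is said to be \emph{summable} if, for every compact $E\subset U$ and every $n$, the norm $\|\bar\kappa^E_n\|$ is bounded uniformly in $H\in\Hc(\delta,M)$.
\end{defn}

A union of summable sets is summable. By Lemma~\ref{lem:HT}, the disc $\{|z|<2z_0\}$ is summable.

\begin{prop}\label{prop:approx}
Let $U\supset E_0$ be a summable domain and $E\subset U$ be compact. There exists $\theta>0$, independent of $n$ and $N$, such that, for all $n$, $N$ and $\ell\ge1$,
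\[
|\kappa_n-\hat\kappa_n|\le C\,w(\ell)^{\theta N}\quad\text{on }E.
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:graph}, applied twice with $p=1$ and $\eta=0$, we have $|\kappa_n-\hat\kappa_n|\le C$ on every compact subset of $U$. In view of \eqref{eq:two}, it suffices to prove that
\begin{equation}\label{eq:near0}
|\kappa_n-\hat\kappa_n|\le C\,w(\ell)^{\ga_0N}\quad\text{on }E_0.
\end{equation}

Let $R:=2e^{\ga_0\phi(\ell)}$. For $z\in E_0$ and $|t|\le2R$, Lemma~\ref{lem:HT} applies to $z(H-V+tV)$, with $\psi=0$ and $v_X=4z_0\|\Phi_X\|e^{\ga_0\phi(\diam X)}$. Thus $|\kappa^{(t)}_j|\le F_j$ with $\|F_j\|\le C$, for each $j$. We expand around $t=1$ and around $t=0$. By \eqref{eq:der} and Cauchy's estimates on discs of radius $R\ge2$,
\begin{equation}\label{eq:taylor}
\Bigl|\kappa_j^{(0)}-\sum_{m=0}^N(-1)^m(\T_m\kappa)_j\Bigr|\le R^{-N}F_j,\qquad
\Bigl|\kappa_j-\sum_{m=0}^N(\T_m\kappa^{(0)})_j\Bigr|\le R^{-N}F_j .
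\end{equation}

Next, apply Lemma~\ref{lem:HT} to $z(H-V)$ with $\psi(s)=\ga_0s\phi(\ell)/\ell$. This is allowed because $\psi(s)\le\ga_0\phi(s)$ for $s\le\ell$. We obtain $\|(1-\1_{N\ell})\bar\kappa^{(0)}_j\|\le Cw(\ell)^{\ga_0N}$. Together with the first inequality in \eqref{eq:taylor}, this gives
\[
\bigl\|(\overline{f-\kappa^{(0)}})_j\bigr\|\le Cw(\ell)^{\ga_0N}.
\]
Replace $\kappa^{(0)}$ by $f$ in $\T_m\kappa^{(0)}$, one block at a time. By Lemma~\ref{lem:graph}, the total change is at most $Cw(\ell)^{\ga_0N}$. The second inequality in \eqref{eq:taylor} now yields \eqref{eq:near0}.
\end{proof}

\subsection{Summability in the whole zero-free region}

Fix $p\in(0,1)$ so close to $1$ that $\sigma:=kd(1-p)$ satisfies $2\sigma\le p(\alpha_0-d)$. We first show that summability improves itself.

\begin{prop}\label{prop:improve}
Let $U\supset E_0$ be a summable domain and $E\subset U$ be compact. Then $\|(\bar\kappa^E_n)^p\|\le C$ for every $n$.
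\end{prop}
\begin{proof}
At most $Ct^{kd}$ bonds of diameter at most $2t$ contain a given site. By H\"older's inequality and \eqref{eq:g1}, those of diameter in $(t,2t]$ contribute at most $Ct^{\sigma-p(\alpha_0-d)}\le Ct^{-\sigma}$ to $\sum_b|c_b|^p$. Summing over dyadic scales, we get
\begin{equation}\label{eq:bondp}
\sum_{b:\,X_b\ni x,\ \diam X_b>t}|c_b|^p\le Ct^{-\sigma},\qquad t\ge1.
\end{equation}
Similarly, $\|\bar f_j\|\le C$ by Lemma~\ref{lem:graph}, and $f_j$ vanishes at diameters above $N\ell$. Hence
\begin{equation}\label{eq:blockp}
\|\bar f^{\,p}_j\|\le C\ell^{\,d(1-p)j}.
\end{equation}

Let $r$ be large and $\ell:=r^{1/(2n+2)}$. Consider the tuples $x_1,\dots,x_n$ of diameter in $(r,2r]$, with one entry fixed. There are at most $Cr^{dn}$ of them. Since $w(\ell)\le C\ell^{-\alpha_0}$, Proposition~\ref{prop:approx} allows us to choose $N$, independent of $r$, so that the sum of $(\overline{\kappa-\hat\kappa})_n^{\,p}$ over these tuples is at most $C/r$.

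In a non-zero term of $(\T_mf)_n$ with $m\le N$, the diameters of the blocks add up to at most $(n+kN)N\ell\le r/2$. Hence, for our tuples, some bond has diameter greater than $r/(2N)$. All other bonds have diameter greater than $\ell$. By Lemma~\ref{lem:graph}, \eqref{eq:bondp} and \eqref{eq:blockp}, the sum of $(\overline{\T_mf})_n^{\,p}$ over these tuples is at most
\[
C\,r^{-\sigma}\,\ell^{-\sigma(m-1)}\,\ell^{\,d(1-p)(n+km)}\le C\,r^{-\sigma}\ell^{\,\sigma(n+1)}=C\,r^{-\sigma/2}.
\]
It remains to sum over dyadic $r$, and to use \eqref{eq:bdd} for bounded diameters.
\end{proof}

Since $p$ is fixed, this gain pays for a definite step of analytic continuation.

\begin{prop}\label{prop:sum}
The domain $D$ is summable. Moreover, there exists $\eta\in(0,\ga_0/2]$ such that, for every $n$,
\begin{equation}\label{eq:eta}
\bigl\|e^{\eta\phi}\,\bar\kappa_n^{\{\beta\}}\bigr\|\le C.
\end{equation}
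\end{prop}
\begin{proof}
Let $U$ be the largest summable domain containing $E_0$, and suppose that $U\ne D$. Then $U$ has a boundary point in $D$. Choose $z_1\in U$ so close to this point that, with $\rho:=\dist(z_1,\C\setminus U)$, the closed disc $\Delta(2\rho)$ of radius $2\rho$ around $z_1$ lies in $D$. Choose $\rho'<\rho$ such that $\rho'':=(\rho')^p(2\rho)^{1-p}>\rho$. By Hadamard's three-circle theorem and \eqref{eq:bdd},
\[
\bar\kappa_n^{\Delta(\rho'')}\le C\bigl(\bar\kappa_n^{\Delta(\rho')}\bigr)^p .
\]
By Proposition~\ref{prop:improve}, the interior of $\Delta(\rho'')$ is summable. It is therefore contained in $U$, which contradicts the definition of $\rho$. Thus $U=D$.

At $z=\beta$, Corollary~\ref{cor:loss} gives $\bar\kappa_n\le Ce^{-(1-p)\theta_0\phi}\,\bar\kappa_n^{\,p}$. Hence \eqref{eq:eta} follows from Proposition~\ref{prop:improve}, with $\eta=\min\{(1-p)\theta_0,\ga_0/2\}$.
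\end{proof}

\subsection{The sharp bound and the exact asymptotics}

In this subsection $z=\beta$.

\begin{thm}\label{thm:main}
Let $w$ be regular and $H\in\Hc(\delta,M)$. Then, for every $n$ and all insertions $a_i$ at sites $x_i$,
\[
|\kappa_n^{\beta H}(a_1,\dots,a_n)|\le C\,w\bigl(\diam\{x_1,\dots,x_n\}\bigr).
\]
\end{thm}
\begin{proof}
Let the diameter be $r$, attained, say, by $x_1$ and $x_2$. By \eqref{eq:bdd}, we may assume that $r$ is large. Take $\eta$ from Proposition~\ref{prop:sum}, and $\theta$ from Proposition~\ref{prop:approx} for $U=D$ and $E=\{\beta\}$. Fix $\eps\in(0,\frac14]$ with $\eps^{1-\ga}\le\eta$, and then $N$ with $\theta\eps^\ga N^{1-\ga}\ge2$. Put $\ell:=\eps r/N$. Then $\phi(\ell)\ge(\eps/N)^\ga\phi(r)$, and hence
\begin{equation}\label{eq:err}
|\kappa_n-\hat\kappa_n|\le Cw(r)^2 .
\end{equation}
By \eqref{eq:g1} and the inequality $2\eta\le\ga_0$, the number $v$ of Lemma~\ref{lem:graph}, with $p=1$, is at most $Cw(\ell)^\eta$. Therefore \eqref{eq:eta} gives, for each $j$,
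\begin{equation}\label{eq:fnorm}
\|e^{\eta\phi}\bar f_j\|\le C,\qquad\bigl\|e^{\eta\phi}(\overline{f-\1_{N\ell}\kappa})_j\bigr\|\le Cw(\ell)^\eta .
\end{equation}

It remains to estimate $(\T_mf)_n$ for $m\le N$. Fix $\pi$, the numbers of legs, and a spanning tree, as in the proof of Lemma~\ref{lem:graph}. All blocks in a non-zero term have diameter at most $N\ell=\eps r$, so $a_1$ and $a_2$ belong to different blocks. Renumbering the bonds, let $P_0,b_1,P_1,\dots,b_j,P_j$ be the path in the tree between these blocks. Let $y_i,y_i'$ be the sites of the two legs of $b_i$ on this path, and $t_i:=|y_i-y'_i|$. Then $r\le\sum_it_i+\sum_i\diam P_i$. If $t_{i_*}$ is the largest of the $t_i$, then \eqref{eq:short} and repeated use of \eqref{eq:sub} give
\[
\phi(r)\le\phi(t_{i_*})+\ga\sum_{i\ne i_*}\phi(t_i)+\eta\sum_{i=0}^j\phi(\diam P_i).
\]
Consequently, in every non-zero term,
\begin{equation}\label{eq:jump}
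1\le w(r)\sum_{i_*=1}^je^{\phi(t_{i_*})}\prod_{i\ne i_*}e^{\ga\phi(t_i)}\prod_{i=0}^je^{\eta\phi(\diam P_i)}.
\end{equation}

Insert \eqref{eq:jump} into the sum and fix $i_*$. Drop the constraints outside the tree, and let $x_3,\dots,x_n$ vary as well. We sum in three stages.
\begin{enumerate}
\item The nodes off the path are summed from the leaves. Each contributes at most $C$.
\item The bond $b_{i_*}$ is summed with both $y_{i_*}$ and $y'_{i_*}$ fixed. Together with the factor $e^{\phi(t_{i_*})}$ it contributes at most $C$, by \eqref{eq:int}.
\item What remains are two independent paths, attached to $x_1$ and $x_2$. They are summed from their free ends. A block contributes at most $C$ by \eqref{eq:fnorm}, and a bond at most $C\sum_yw(|y|)^{1-\ga}$ by \eqref{eq:int}.
\end{enumerate}
Thus $|\hat\kappa_n|\le Cw(r)$, and \eqref{eq:err} completes the proof.
\end{proof}

\begin{cor}\label{cor:main}
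Let $w$ be regular and $H\in\Hc(\delta,M)$. Then \eqref{eq:clust} and \eqref{eq:lppl} hold for $A,B$ as in Theorem~\ref{thm:1}.
\end{cor}
\begin{proof}
Let $Y,Y'$ be the supports of $A,B$. Let $\mathbf a$ consist of one insertion at each site of $Y$, and $\mathbf a'$ of one insertion at each site of $Y'$. Write $\mu:=\mu^{\beta H}$. The difference $\mu(\mathbf a,\mathbf a')-\mu(\mathbf a)\mu(\mathbf a')$ is the sum of the products of cumulants over those partitions in which some block meets both families. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:fact}
|\mu(\mathbf a,\mathbf a')-\mu(\mathbf a)\mu(\mathbf a')|\le Cw(r).
\end{equation}
Together with \eqref{eq:weyl}, this proves \eqref{eq:clust}.

Next, expand $e^{-\beta(H+A)}$ into the Dyson series in $A$, and use \eqref{eq:weyl} for each copy of $A$. All the operators which act on a given site of $Y$ form a single insertion. Thus \eqref{eq:fact} applies to every term, with the same constant, and
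\[
\frac{\bigl|\tr\bigl(e^{-\beta(H+A)}(B-\omega^H_\beta(B))\bigr)\bigr|}{\tr e^{-\beta H}}\le C\|B\|\,w(r)\sum_{j\ge1}\frac{(C\|A\|)^j}{j!}.
\]
Since $\tr e^{-\beta(H+A)}\ge e^{-\beta\|A\|}\tr e^{-\beta H}$, we get \eqref{eq:lppl}.
\end{proof}

\begin{rem}
Let $k=2$. As observed in \cite{KKS}, the inequality of \cite{WVHC} and \eqref{eq:clust} bound the mutual information between $Y$ and $\Lambda\setminus Y$ by $C\sum_{x\in Y,\,y\notin Y}w(|x-y|)^2$. Since $2\alpha_0>d+1$, the thermal area law for cubes $Y$ therefore holds throughout $\Hc(\delta,M)$.
\end{rem}

\begin{thm}\label{thm:asym}
Let $w$ be regular, let \eqref{eq:LT} hold, and let all the Hamiltonians \eqref{eq:TI} belong to one class $\Hc(\delta,M)$. Then the conclusions of Theorem~\ref{thm:2} hold.
\end{thm}
\begin{proof}
For $z\in E_0$, the proof of Lemma~\ref{lem:HT} represents a cumulant as an absolutely convergent sum over the sequences $\Gamma$ in $\Lambda$, whose terms do not depend on $\Lambda$. Hence it has a translation-invariant limit as $\Lambda\uparrow\Z^d$. By \eqref{eq:bdd} and Vitali's theorem, the same is true on $D$. In particular, the states converge, and there exist the limits
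\[
G^i_A(u,s):=\lim_\Lambda\,\langle A_0;e^{-s\beta H_\Lambda}U^i_ue^{s\beta H_\Lambda}\rangle .
\]
By \eqref{eq:eta},
\begin{equation}\label{eq:G}
\sum_ue^{\eta\phi(|u|)}\sup_s|G^i_A(u,s)|<\infty,\qquad\chi^i_A(s)=\sum_uG^i_A(u,s).
\end{equation}

By homogeneity, we may assume that $a_1=(0,A_0)$ and $a_2=(0,B_x)$ are insertions. We follow the proof of Theorem~\ref{thm:main} with $n=2$ and $r=|x|$. Every bond now joins two sites at distance greater than $\ell=\eps r/N$. Thus each bond other than $b_{i_*}$ contributes at most $C\sum_{|y|>\ell}w(|y|)^{1-\ga}$, which tends to $0$ as $r\to\infty$. Hence the terms with $m\ge2$ are $o(w(r))$. The term with $m=0$ vanishes. In the term with $m=1$ we may replace $f$ by $\1_{N\ell}\kappa$, at the cost $o(w(r))$, by \eqref{eq:fnorm}. All these estimates are uniform in $\Lambda$.

For $m=1$, the only partitions which contribute pair one leg with $a_1$ and the other with $a_2$. Letting $\Lambda\uparrow\Z^d$, we arrive at
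\[
\langle A_0;B_x\rangle=-\beta\sum_{i,j}\ \sum_{|u|,|v|\le\eps r}J_{ij}(x+v-u)\int_0^1G^i_A(u,s)\,G^j_B(v,s)\,ds+o(w(r)).
\]
Here the restriction $|x+v-u|>\ell$ holds automatically, since $\eps\le\frac14$. By \eqref{eq:short},
\[
|J_{ij}(x+v-u)|\le Cw(r)\,e^{\eta\phi(|u|)+\eta\phi(|v|)}.
\]
Now \eqref{eq:asym} follows from \eqref{eq:LT}, \eqref{eq:G} and dominated convergence.
\end{proof}

\section*{Appendix: Quantum ferromagnets in a field}
\setcounter{equation}{0}
\setcounter{thm}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thethm}{A.\arabic{thm}}

Let $H$ be given by \eqref{eq:XYZ} and satisfy \eqref{eq:int}. Put $n_x:=\frac12-S^3_x$ and $\Nn:=\sum_xn_x$. We label the basis vectors by the values $\mathbf i\in\{0,1\}^\Lambda$ of the $n_x$. Up to an additive constant, $H=W+h\Nn$, where $W=\sum_{|X|\le2}W_X$, $\langle\mathbf 0|W_X|\mathbf 0\rangle=0$ and $\sum_{X\ni x}\|W_X\|\le2g+h$. Define
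\[
Z(z,\la):=\tr e^{-zW-\la\Nn},\qquad\omega_{z,\la}(A):=\frac{\tr(e^{-zW-\la\Nn}A)}{Z(z,\la)} .
\]
We shall prove the bound \eqref{eq:A} for $\omega_{z,\la}$ when $z$ is real, and also when $\la$ is large, and then apply the cross theorem.

Call an operator $B$ \emph{stable} if the polynomial $\sum_{\mathbf i,\mathbf j}\langle\mathbf i|B|\mathbf j\rangle u^{\mathbf i}v^{\mathbf j}$ does not vanish when all $|u_x|,|v_x|<1$. The first lemma is a version of the theorem of Asano, Suzuki and Fisher \cite{Asa,SF}. We include a proof by their method, since we need it with the matrices $Q_x$.

\begin{lem}\label{lem:LY}
If $z\ge0$, $\re\la>0$ and the $2\times2$ matrices $Q_x$ are stable, then $\tr(e^{-zW-\la\Nn}\bigotimes_xQ_x)\ne0$.
\end{lem}
\begin{proof}
Asano's contraction lemma states that if $c_0+c_1u+c_2v+c_3uv\ne0$ for $|u|,|v|<1$, then $c_0+c_3\zeta\ne0$ for $|\zeta|<1$. (It follows from \eqref{eq:vieta} with $u=v$.) Hence, for stable $B,B'$ and $|\zeta|<1$, the operator $B\zeta^{\Nn}B'$ is stable and $\tr(B\zeta^{\Nn})\ne0$.

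Up to an additive constant, $-zW$ is a sum $L_1+\dots+L_j$ of non-negative multiples of operators of the forms
\[
\tfrac12+2(\pm S^1_xS^1_y\pm S^2_xS^2_y+S^3_xS^3_y),\qquad h^1_xS^1_x+h^2_xS^2_x,\qquad-n_x .
\]
We check that $1+tL_i$ is stable for small $t\ge0$.

The first operator with the signs $(+,+)$ is the transposition $T$ of two spins. The polynomial of $1+tT$ is
\[
(1+u_xv_y)(1+u_yv_y)\bigl(\xi(u_x)+t\,\xi(u_y)\bigr),\qquad\xi(u):=\frac{1+uv_x}{1+uv_y}.
\]
It does not vanish, because $\xi$ maps the unit disc onto a convex set which does not contain $0$. The other signs are obtained by the substitutions $u_y\leftrightarrow v_y$ and $(u_y,v_y)\mapsto(-u_y,-v_y)$, which leave the identity operator unchanged. The other two forms lead to the polynomials $1+cu+\bar cv+uv$ with $|c|<1$, and $1+cuv$ with $0\le c\le1$. Neither vanishes on the bidisc.

Put $\zeta:=e^{-\la/(jm)}$. By the Lie product formula,
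\[
\tr\Bigl(\Bigl(\prod_{i=1}^j(1+L_i/m)\,\zeta^{\Nn}\Bigr)^m\Bigl(\bigotimes_xQ_x\Bigr)\zeta^{\Nn}\Bigr)
\]
converges, as $m\to\infty$, to a positive multiple of the trace in the statement, locally uniformly in $\la$. These functions have no zeros for $\re\la>0$. The limit does not vanish identically, since $e^{-zW-\la\Nn}\to|\mathbf 0\rangle\langle\mathbf 0|$ as $\la\to+\infty$, and $(Q_x)_{00}\ne0$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{lem}\label{lem:real}
Let $E$ be a compact subset of $\{\re\la>0\}$. There exists $M=M(E)$ such that $\omega_{z,\la}$ satisfies \eqref{eq:A} for all $z\ge0$ and $\la\in E$.
\end{lem}
\begin{proof}
Let $Q_x:=1-n_x/2$ and $Q_Y:=\prod_{y\in Y}Q_y$. For $x\notin Y$, consider
\[
\xi(\la):=\frac{\omega_{z,\la}(n_xQ_Y)}{\omega_{z,\la}(Q_Y)} .
\]
The matrix $1-tn_x$ is stable when $|1-t|\le1$. By Lemma~\ref{lem:LY}, $\xi$ is holomorphic and omits $1/t$ for all such $t\ne0$, that is, $\re\xi<\frac12$. Also $\xi(1)\ge0$, because $\omega_{z,1}$ is a state. By the Schwarz--Pick lemma, $|\xi|\le C(E)$ on $E$. Adding the sites one at a time, we get $|\omega_{z,\la}(Q_Y)|\le(1+C(E))^{|Y|}$.

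If $\|A_x\|\le1$ and $|y|<\frac14$, then $Q_x+yA_x$ is stable. By Lemma~\ref{lem:LY} and \eqref{eq:vieta}, $|\omega_{z,\la}(\bigotimes_{x\in Y}A_x)|\le4^{|Y|}|\omega_{z,\la}(Q_Y)|$.
\end{proof}

\begin{lem}\label{lem:large}
There exists $\la_0=\la_0(g,h,\beta)>0$ such that, for complex $z$ with $|z|\le3\beta$ and for $\la\ge\la_0$, one has $Z(z,\la)\ne0$, and $\omega_{z,\la}$ satisfies \eqref{eq:A} with $M=3$.
\end{lem}
\begin{proof}
It suffices to show that $\Xi:=\tr(e^{-zW-\la\Nn}\bigotimes_xQ_x)\ne0$ whenever $(Q_x)_{00}=1$ and all entries of $Q_x$ have modulus at most $2$. Indeed, $1+yA_x$ is a non-zero multiple of such a matrix for $|y|\le\frac13$, and then \eqref{eq:vieta} applies.

Expand $\Xi$ into the Dyson series in $zW$. A term consists of vertices $(X,t)$ with $t\in[0,1]$, and it factorizes over the connected components of their supports. A site which meets no vertex contributes $1+e^{-\la}(Q_x)_{11}$. Thus $\Xi$ has the form considered in Lemma~\ref{lem:KP}.

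To bound a component, choose one of the at most $16$ matrix elements at each vertex. This determines the occupation of all its sites at all times. The entries of the $Q_x$ give a factor of at most $4$ per vertex. Hence the vertices carry the measure $64|z|\,\|W_X\|\,dt$, whose mass on $\{X\ni x\}$ is at most some $c=c(g,h,\beta)$. In addition, there is the factor $e^{-\la L}$, where $L$ is the total occupied time over all sites.

Fix $\tau\in(0,\frac12)$. Call two vertices \emph{linked} if their supports intersect and their times differ by at most $\tau$. Call a vertex \emph{isolated} if it is linked to no other vertex and $t\in[\tau,1-\tau]$. Since $\langle\mathbf 0|W_X|\mathbf 0\rangle=0$, an isolated vertex has a site which is occupied on an adjacent time interval of length $\tau/2$. These intervals are disjoint in space-time. Hence $e^{-\la L}$ supplies a factor $e^{-\la\tau/2}$ for each isolated vertex.

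As the objects in Lemma~\ref{lem:KP} we take the components with respect to links, together with single sites of mass $2e^{-\la}$. The vertices linked to a given vertex have mass at most $4c\tau$. By Cayley's formula and the bound $j^{j-1}/j!\le e^j$, the components with $j\ge2$ vertices which contain $x$ have mass at most $e^jc(4c\tau)^{j-1}$. The left-hand side of \eqref{eq:KP}, with $\psi=0$, is therefore at most
\[
2e^{3-\la}+e^6c\,\bigl(2\tau+e^{-\la\tau/2}\bigr)+\sum_{j\ge2}e^{7j}c\,(4c\tau)^{j-1}.
\]
This is at most $1$ if we first take $\tau$ small and then $\la$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:HTmom}, the conditions of Definition~\ref{def:A} hold on a disc $|z|\le2b_0$, where $b_0\in(0,\beta)$ depends only on $g$ and $\beta$.

Apply Lemma~\ref{lem:cross} with $G_1=\{|z|<3\beta\}$, $E_1=[0,2\beta]$ and $E_2=[\la_0,\la_0+1]$. For $G_2$ take an open rectangle which contains $E_2\cup[b_0h,\beta h]$ and whose closure lies in $\{\re\la>0\}$. By Lemmas~\ref{lem:LY} and~\ref{lem:large}, the function $1/Z$ extends holomorphically to $\widehat{\mathbf X}$. By uniqueness, the product of this extension with $Z$ equals $1$, so $Z\ne0$ on $\widehat{\mathbf X}$. By Lemmas~\ref{lem:real} and~\ref{lem:large}, the bound \eqref{eq:A} for $\omega_{z,\la}$ holds on $\mathbf X$, and hence on $\widehat{\mathbf X}$.

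The open set $\widehat{\mathbf X}$ contains the points $(b,bh)$ for $b\in[b_0,\beta]$, and $\omega_z=\omega_{z,zh}$. Therefore $H\in\Hc(\delta,M)$, with $\delta$ and $M$ depending only on $g,h,\beta$. Corollary~\ref{cor:main} and Theorem~\ref{thm:asym} now give the first assertion.

For the Heisenberg model we take $U^i=S^i$ and $J_{ij}=-J\delta_{ij}$, and \eqref{eq:asym} becomes
\begin{equation}\label{eq:Hasym}
\lim_{|x|\to\infty}\frac{\langle A_0;A_x\rangle}{J(x)}=\beta\sum_{i=1}^3\int_0^1\chi^i_A(s)^2\,ds.
\end{equation}
Write $\Sigma^i:=\sum_{u\in\Lambda}S^i_u$ and $\Sigma^\pm:=\Sigma^1\pm i\Sigma^2$. For $A=S^3$, the symmetry under rotations about the third axis gives $\chi^1_A=\chi^2_A=0$. Since $\Sigma^3$ commutes with $H$, we have $\chi^3_A(s)=\chi$. This is the second limit in \eqref{eq:heis}.

For $A=S^1$, the same symmetry gives $\chi^3_A=0$ and $\omega_\beta(S^1_0)=0$. Moreover, $e^{-tH}\Sigma^\pm e^{tH}=e^{\pm th}\Sigma^\pm$. By cyclicity of the trace,
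\[
e^{\pm\beta h}\omega_\beta(S^1_0\Sigma^\pm)=\omega_\beta(\Sigma^\pm S^1_0)=\omega_\beta(S^1_0\Sigma^\pm)\pm\omega_\beta(S^3_0).
\]
Hence
\[
\chi^1_A(s)\pm i\chi^2_A(s)=\pm\frac{\mathsf m\,e^{\pm s\beta h}}{e^{\pm\beta h}-1},\qquad
\chi^1_A(s)^2+\chi^2_A(s)^2=\frac{\mathsf m^2}{4\sinh^2(\beta h/2)},
\]
and \eqref{eq:Hasym} gives the first limit in \eqref{eq:heis}.

It remains to see that $\mathsf m>0$. Here $e^{-\beta W}$ is a convex combination of operators permuting the sites, cf.~\cite{Tot}. Taking the trace cycle by cycle, we find that $\omega_\beta(S^3_0)$ is an average of the numbers $\frac12\tanh(j\beta h/2)$, where $j\ge1$ is the length of the cycle through $0$. Thus $\mathsf m\ge\frac12\tanh(\beta h/2)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aou} Y.~Aoun. Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models. \emph{Electron. Commun. Probab.} \textbf{26} (2021).

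\bibitem{Asa} T.~Asano. Theorems on the partition functions of the Heisenberg ferromagnets. \emph{J. Phys. Soc. Japan} \textbf{29} (1970), 350--359.

\bibitem{BU} J.~E.~Bj\"ornberg and D.~Ueltschi. Decay of transverse correlations in quantum Heisenberg models. \emph{J. Math. Phys.} \textbf{56} (2015), 043303.

\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman. Completely analytical interactions: constructive description. \emph{J. Stat. Phys.} \textbf{46} (1987), 983--1014.

\bibitem{DSI} M.~Duneau, B.~Souillard and D.~Iagolnitzer. Decay of correlations for infinite-range interactions. \emph{J. Math. Phys.} \textbf{16} (1975), 1662--1666.

\bibitem{FR} J.~Fr\"ohlich and P.-F.~Rodriguez. On cluster properties of classical ferromagnets in an external magnetic field. arXiv:1512.05707.

\bibitem{Gro} L.~Gross. Decay of correlations in classical lattice models at high temperature. \emph{Comm. Math. Phys.} \textbf{68} (1979), 9--27.

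\bibitem{HMS} A.~Harrow, S.~Mehraban and M.~Soleimanifar. Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems. arXiv:1910.09071.

\bibitem{JP} M.~Jarnicki and P.~Pflug. \emph{Separately Analytic Functions}. European Mathematical Society, Z\"urich, 2011.

\bibitem{KKS} D.~Kim, T.~Kuwahara and K.~Saito. Thermal area law in long-range interacting systems. arXiv:2404.04172.

\bibitem{KK} Y.~Kimura and T.~Kuwahara. Clustering theorem in 1D long-range interacting systems at arbitrary temperatures. arXiv:2403.11431.

\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} \textbf{103} (1986), 491--498.

\bibitem{LS} V.~P.~Leonov and A.~N.~Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} \textbf{4} (1959), 319--329.

\bibitem{MSAC} T.~M\"obus, J.~S\'anchez-Segovia, \'A.~M.~Alhambra and \'A.~Capel. Stability of thermal equilibrium in long-range quantum systems. arXiv:2506.16451.

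\bibitem{PL} O.~Penrose and J.~L.~Lebowitz. On the exponential decay of correlation functions. \emph{Comm. Math. Phys.} \textbf{39} (1974), 165--184.

\bibitem{PZC} H.~Putterman, A.~Zlokapa and J.~Cotler. When quantum thermal states look classical. arXiv:2607.28536.

\bibitem{RT} C.~Rayudu and J.~Takahashi. Spectral gap of Lee--Yang Hamiltonians. arXiv:2607.10765.

\bibitem{Reg} G.~Regts. Absence of zeros implies strong spatial mixing. \emph{Probab. Theory Related Fields} \textbf{186} (2023), 621--641.

\bibitem{SF} M.~Suzuki and M.~E.~Fisher. Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models. \emph{J. Math. Phys.} \textbf{12} (1971), 235--246.

\bibitem{Tot} B.~T\'oth. Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet. \emph{Lett. Math. Phys.} \textbf{28} (1993), 75--84.

\bibitem{Uel} D.~Ueltschi. Cluster expansions and correlation functions. \emph{Moscow Math. J.} \textbf{4} (2004), 511--522.

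\bibitem{WVHC} M.~M.~Wolf, F.~Verstraete, M.~B.~Hastings and J.~I.~Cirac. Area laws in quantum systems: mutual information and correlations. \emph{Phys. Rev. Lett.} \textbf{100} (2008), 070502.

\bibitem{Ch1} Statistical mechanics of one-dimensional long range quantum systems: complex time evolution and transfer operators. Preprint, arXiv:2612.13803.

\bibitem{Ch2} The tails matter: thermal phase transitions in quantum spin chains with fast-decaying interactions. Preprint, arXiv:2612.37553.

\end{thebibliography}

\end{document}
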